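\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\e}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}

\title[Shearless tori and meanders]{Shearless tori generate meanders of every order:\\ a short proof}
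\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaloshin, Koval and Pan showed that cusp-generic perturbations of a generic isoenergetically degenerate Hamiltonian with two degrees of freedom have meandering invariant tori, and that an exponentially small correction yields meanders of all finite orders and of infinite order. We give a short proof of their theorem. Each meander is constructed as an exact Diophantine torus with zero twist, so no estimate passes from one order to the next. The correction is found by maximizing one quadratic function of six variables, and it can be arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

The tori that KAM theory finds near a non-degenerate integrable Hamiltonian are graphs over the angles. With two degrees of freedom, other shapes occur where the ratio of the frequencies is stationary along an energy curve. There a resonance can fold an invariant torus so that it passes three times over most angles. Such a torus is called a \emph{meander}.

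Fix a bounded open set $D\subset\R^2$ and numbers $r,s>0$, and let $\T=\R/\Z$. We study Hamiltonians $h(I)+p(\ph,I)$ on $\T^2\times D$ that extend holomorphically to the set where $|\im\ph|<s$ and $I$ is within distance $r$ of $D$. The supremum norm on this set is $\|\cdot\|_{r,s}$. Kaloshin, Koval and Pan \cite{KKP} obtained the following three results, which Section~\ref{s.state} makes precise.

\begin{Main}\label{A}
If $h$ is generic isoenergetically degenerate at $I_*$ and $p$ is cusp-generic of norm $\e$, then $h+p$ has an analytic invariant Lagrangian torus $\MT_1$ within $O(\e^{1/3})$ of $I_*$. It covers the angles three times, except over two strips of width $O(\e^{3/4})$.
\end{Main}

\begin{Main}\label{B}
After a change of $p$ of norm less than $\exp(-1/\e)$, there is also an invariant torus $\MT_2$ that meanders in the same way around $\MT_1$.
\end{Main}

\begin{Main}\label{C}
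One such change produces an infinite chain of tori, with $\MT_{n+1}$ meandering around $\MT_n$. The chain converges to an invariant set whose Poincar\'e section is a simple closed curve.
\end{Main}

This paper gives a simpler proof of these theorems. It uses no lemma from \cite{KKP}. The only substantial results quoted are two classical forms of the KAM theorem.

\subsection{Reconnection and the funnel}
Near a degenerate resonance, averaging leaves a Hamiltonian of the form
\[
\tfrac13w^3-B(x)w+G(x),\qquad x\in\T .
\]
Where $B>0$, this cubic in $w$ has a local minimum $m$ and a local maximum $M$, given by
\begin{equation}\label{mM}
m=G-\tfrac23B^{3/2},\qquad M=G+\tfrac23B^{3/2}.
\end{equation}
The level $e$ has three points over $x$ exactly when $m(x)<e<M(x)$. Separatrices reconnect when $\max m=\min M$. Just beyond the reconnection, the levels between $\min M$ and $\max m$ are meanders with three sheets away from two short intervals. This channel is bounded by separatrices on both sides. Hence the period has an extremum inside it, and the twist vanishes again.

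In the $(B,G)$-plane, the condition $m\le e\le M$ describes the funnel $|G-e|\le\frac23B^{3/2}$. At a reconnection the loop $x\mapsto(B(x),G(x))$ is stuck in the funnel and touches both walls. We need it to avoid the tip and to touch each wall once, quadratically. For the first meander this follows from the hypothesis on $p$. For the later ones it follows from a maximum principle, Lemma~\ref{l.funnel}.

\section{Precise statement of the theorem}\label{s.state}

For a function $h$ of two actions, put $v=\nabla h^\perp$ and $\gamma=v\cdot(\Hess h)v$. For $x\in\T$, let $\|x\|$ be the distance to $0$.

\begin{defi}[\cite{KKP}]
The function $h$ is \emph{generic isoenergetically degenerate} at $I_*$ if, at this point,
\[
\text{(a) }\gamma=0,\qquad \text{(b) }\nabla h\ne0,\qquad \text{(c) }\nabla\gamma\cdot v\neq0,\qquad \text{(d) }\det\Hess h<0,
\]
and (e) $j\cdot\nabla h=0$ for some primitive $j\in\Z^2$.
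\end{defi}

\begin{defi}\label{d.p}
Let $\e=\|p\|_{r,s}>0$, and let $g(x)$ be the mean of $p(\cdot,I_*)$ over the circle $\{j\cdot\ph=x\}$. We call $p$ \emph{$\eta$-non-degenerate} if $g$ has a maximum point $\xi_+$ and a minimum point $\xi_-$ with
\[
|g(x)-g(\xi_\pm)|\ge\e^{1+\eta}\|x-\xi_\pm\|^2\qquad(x\in\T).
\]
\end{defi}

This is Condition (h) of \cite{KKP}; their Conditions (f) and (g) will not be needed. If the function $g$ of $p_0$ attains its maximum and its minimum once each, non-degenerately, then all small positive multiples of $p_0$ are $\eta$-non-degenerate. This is the sense of ``cusp-generic''.

\begin{defi}
A torus in a chart $(\theta,J)\in\T^2\times\R^2$ is a \emph{$\delta$-meander over $\theta$} if there are a primitive $k\in\Z^2$ and points $x_\pm\in\T$ with the following property. Every $\theta$ outside the two strips $\{\|k\cdot\theta-x_\pm\|<\delta\}$ is a regular value of the projection of the torus to the angles, and has exactly three preimages.

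\emph{Normal coordinates} for an invariant torus of $H$ are analytic symplectic coordinates near it in which the torus is $\{J=0\}$ and $H=\mathrm{const}+\omega\cdot J+O(|J|^2)$.
\end{defi}

The two strips have width at most $2\delta$ and total area at most $4\delta$. Their complement is compact, so being a $\delta$-meander with given $k$ and $x_\pm$ is a $C^1$-open property.

\begin{Main}\label{D}
Let $h$ be generic isoenergetically degenerate at $I_*\in D$, and let $0<\eta<1/45$. There are $\e_0,C>0$ such that the following holds for every $\eta$-non-degenerate $p$ of norm $\e<\e_0$.
\begin{enumerate}
\item The Hamiltonian $h+p$ has an analytic embedded invariant Lagrangian torus that lies in $\{|I-I_*|<C\e^{1/3}\}$ and is a $C\e^{3/4}$-meander over $\ph$.
\item Let $\e_{(1)},\e_{(2)},\dots$ be any positive numbers. There is $\bar p$ with $\|\bar p-p\|_{r,s}<\e_{(1)}$ such that $h+\bar p$ has analytic embedded invariant Lagrangian tori $\MT_n$, $n\ge1$, with normal coordinates $(\theta_{(n)},J_{(n)})$. The torus $\MT_1$ is as in \textup{(1)}. The torus $\MT_{n+1}$ lies in $\{|J_{(n)}|<\e_{(n+1)}\}$ and is an $\e_{(n+1)}$-meander over $\theta_{(n)}$.
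\item The $\MT_n$ converge in the Hausdorff metric to an invariant topological torus $\MT_\infty$. If $\partial_{I_i}h(I_*)\ne0$, then $\MT_\infty\cap\{\ph_i=0\}$ is a simple closed curve, invariant under the return map.
\end{enumerate}
\end{Main}

Take $\e_{(1)}=\exp(-1/\e)$, $\e_{(2)}=\exp(-\e^{-\eta/6})$, and $\e_{(n+1)}=\exp(-\e_{(n)}^{-1/6})$ for $n\ge2$. This gives the main theorem of \cite{KKP}, together with the quantitative assertions in their versions of Theorems~\ref{A}--\ref{C}. The fibres of $\theta_{(n)}$ will be fixed before $\MT_{n+1}$ is constructed, so the folds are not an effect of the choice of coordinates.

\section{Some history and sources}

Reconnection and meanders have long been studied numerically in nontwist maps; see \cite{WAFM} and its references. Sim\'o \cite{Si} analysed meandering curves of perturbed nontwist maps and exhibited meanders of higher order. Dullin, Meiss and Sterling \cite{DMS} found twistless curves near elliptic points. Delshams and de la Llave \cite{DL} proved that Diophantine circles with zero twist persist in two-parameter families, and a general theory is developed in \cite{GHL}. KAM circles near a separatrix are the subject of \cite{KK}.

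The closest work is \cite{KKP}. We keep its sequence of averaging, channel, action-angle variables and KAM. We also keep two of its ideas: an extremum of the period is the source of the next degeneracy, and a smooth corrector can be replaced by an analytic approximation.

Several other devices are borrowed. The averaging is Neishtadt's \cite{N}, and the cubic normal form is that of Chester, Friedman and Ursell \cite{CFU}. Obtaining second order information from a quadratic penalty is a standard idea of variational analysis, as in \cite{BP}. The limit is taken in the manner of Anosov and Katok \cite{AK}. The words ``moderate'' and ``negligible'' come from Colombeau's generalized functions.

\section{Structure of the proof}

\subsection{Outline}
The scheme of \cite[\S4]{KKP} passes an integrable approximation and its remainder from each step to the next. It therefore needs estimates with towers of exponentials, uniform in the step. It also treats four types of non-degeneracy condition, and selects the corrector by a measure estimate.

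Here the only thing passed on is one invariant torus.

\begin{defi}
An analytic invariant Lagrangian torus with a Diophantine linear flow is \emph{shearless} if its Birkhoff normal form satisfies (a)--(d) at $J=0$.
\end{defi}

Recall that for such a flow and any $N\ge2$, solving $N-1$ cohomological equations turns normal coordinates into \emph{Birkhoff coordinates}. In these, $H$ is a polynomial in $J$ up to $O(|J|^{N+1})$. Conditions (a)--(d) involve only the terms of degree at most three.

Section~\ref{s.core} shows that a non-degenerate reconnection produces a shearless meander. Section~\ref{s.first} finds such a reconnection for $h+p$. Section~\ref{s.next} creates one next to any shearless torus, by an arbitrarily small perturbation. Section~\ref{s.limit} iterates this, choosing the constants of each step after the previous step is complete.

\subsection{Conventions}
Within one step the data depend on a parameter $\vs\to0$, and $C,c>0$ denote constants independent of $\vs$. A number is
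\begin{itemize}
\item \emph{moderate} if its modulus is at most $\vs^{-C}$;
\item \emph{firm} if its modulus is at least $\vs^{C}$;
\item \emph{negligible} if it is $O(\vs^N)$ for every $N$.
\end{itemize}
A function on a compact real set is moderate (negligible) if it is holomorphic, with moderate (negligible) supremum, on a complex neighbourhood of firm radius. By Cauchy's estimates and the contraction principle, moderate functions are stable under differentiation, composition, and the implicit function theorem with a firm Jacobian. A moderate function that is firm at a point stays firm on a ball of firm radius.

We will use \emph{resonant coordinates}. Suppose that (a)--(d) hold at $J_0$ and that $k\cdot\nabla h(J_0)=0$ with $k$ primitive. Choose $l\in\Z^2$ with $\det(k,l)=1$ and $|l|\le|k|$, and put
\begin{equation}\label{res}
x=k\cdot\theta,\qquad t=l\cdot\theta,\qquad J=J_0+yk+al .
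\end{equation}
This change is symplectic, and $k$ is parallel to $v$. At $y=a=0$,
\begin{equation}\label{jet}
h_y=h_{yy}=0,\qquad |h_a|=|\nabla h|/|k|,\qquad h_{ya}^2=-\det\Hess h,\qquad h_{yyy}=D^3h(k,k,k).
\end{equation}
The last number is nonzero, because $\nabla\gamma\cdot v=D^3h(v,v,v)$ identically.

\subsection{The KAM theorems}
For a disc $\Omega\subset\R^2$, let $\Omega_\alpha$ be the set of $\omega\in\Omega$ at distance at least $\alpha$ from $\partial\Omega$ with $|k\cdot\omega|\ge\alpha|k|^{-2}$ for all $k\in\Z^2\setminus\{0\}$.

\begin{thm}[{P\"oschel \cite[Theorem A]{P}}]\label{t.P}
There is an absolute constant $C_0$ with the following property. Let $0<\alpha,\varrho,\sigma\le1$ and $H_\omega=e(\omega)+\omega\cdot I+P(\theta,I,\omega)$. Suppose that $P$ is real analytic for $|I|<\varrho$, $|\im\theta|<\sigma$, $\operatorname{dist}(\omega,\Omega_\alpha)<\alpha\sigma^3$, and that
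\[
\epsilon:=C_0\sup|P|/(\alpha\varrho\sigma^3)\le1 .
\]
Then there are a Lipschitz map $\phi:\Omega_\alpha\to\Omega$ and analytic Lagrangian embeddings $\Phi_\omega$ of $\T^2$, $\omega\in\Omega_\alpha$, that conjugate the linear flow with frequency $\omega$ to the flow of $H_{\phi(\omega)}$. Uniformly on $|\im\theta|<\sigma/2$, the map $\Phi_\omega$ is Lipschitz in $\omega$, and $|\Phi_\omega(\theta)-(\theta,0)|\le\epsilon$, $|\phi(\omega)-\omega|\le\epsilon$.
\end{thm}

\begin{thm}[{Kolmogorov; see \cite{C} and \cite[Theorem 1]{CF}}]\label{t.K}
Let $H=\mathrm{const}+\omega\cdot J+O(|J|^2)$ be real analytic on a complex neighbourhood $U$ of $\{J=0\}$. Suppose that $\omega$ is Diophantine and that the mean of $\partial_J^2H(\cdot,0)$ is invertible. There is $C$ such that, for real analytic $P$ with $\sup_U|P|\le1/C$, the Hamiltonian $H+P$ has an analytic Lagrangian embedding of $\T^2$ carrying the linear flow with frequency $\omega$. It is within $C\sup_U|P|$ of $\theta\mapsto(\theta,0)$ in $C^1$.
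\end{thm}

If $\theta\mapsto(V(\theta),U(\theta))$ is an embedding given by either theorem, then
\begin{equation}\label{lift}
(\theta,J)\mapsto\big(V(\theta),\,U(\theta)+DV(\theta)^{-\top}J\big)
\end{equation}
defines normal coordinates for its image. They have the same fibres as the old coordinates.

\section{From a reconnection to a shearless meander}\label{s.core}

\subsection*{Stage 1: Reduction to a cubic}
Write $\la f\ra$ for the mean of $f$ over $t$.

\begin{lem}\label{l.cubic}
There are absolute constants $0<r_0<1/100$ and $C_1\ge10$ with the following property. Let $Q\ge2$, $0<Y\le Q^{-C_1}$ and $10Y\le\rho\le Y^{1/2}$. Let $h(y,a)$ be real analytic with $|h|\le Q$ for complex $|y|,|a|<1/Q$. Suppose that at the origin $h_y=h_{yy}=0$ and $|h_a|,|h_{ya}|,|h_{yyy}|\ge1/Q$. Put
\[
\Lambda=\tfrac12h_{yyy}(0)Y^3,\qquad z=y/Y,\qquad b=-h_{ya}(0)Ya/\Lambda,\qquad d=Y^{11/4}/\rho .
\]
Let $f$ be real analytic with $|f|\le r_0|\Lambda|$ on the domain $|\im x|,|\im t|<1/Q$, $|y|,|a|<\rho$. Suppose that, for some real analytic $B_0$ and $G_0$,
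\[
\big|\la f\ra/\Lambda-G_0(x)+B_0(x)z\big|\le Y^{1/4}\qquad\text{when }|z|<2,\ |b|<r_0 .
\]
Then on the domain with halved widths there is a symplectic map $\Psi$ with $|\Psi-\id|\le d$ and
\[
(h+f)\circ\Psi=\Lambda K(x,y,a)+R,\qquad |R|\le\exp(-Y^{-1/8}).
\]
For $|z|<2$ and $|b|<r_0$ there are real analytic $w(x,z,b)$, $B(x,b)$, $G(x,b)$ with
\begin{equation}\label{cubic}
K=h(0,a)/\Lambda+\tfrac13w^3-Bw+G .
\end{equation}
On the real set $|z|\le1$, $|b|\le r_0/2$, the functions $w-z$, $B-b-B_0$ and $G-G_0$ have $C^4$ norm at most $Y^{1/5}$. If $f,B_0,G_0$ depend holomorphically on a parameter $\mu$ with $|\mu|<r_0/100$, then so does everything else, and the $C^4$ bound includes $\mu$ for $|\mu|\le r_0/200$.
\end{lem}

\begin{proof}
Write $\lesssim$ for inequality up to a factor $Q^C$ with $C$ absolute. For large $C_1$, a small power of $1/Y$ absorbs such factors. Put $\omega=h_a(0)$ and $n=\lceil Y^{-1/8}\rceil$.

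Suppose that after $i$ steps the Hamiltonian is $h(0)+\omega a+F_i+f_i$, with $F_i$ independent of $t$ and $|F_i|+|f_i|\lesssim\rho^2$. This holds for $i=0$ with $f_0=f$. The function
\[
S=\omega^{-1}\int_0^1\sigma\,(f_i-\la f_i\ra)(x,t+\sigma,y,a)\,d\sigma
\]
solves $\omega S_t=f_i-\la f_i\ra$. Let $\Phi^\sigma$ be its flow. Composing with $\Phi^1$ gives $F_{i+1}=F_i+\la f_i\ra$ and
\[
f_{i+1}=\int_0^1\{F_i+\sigma f_i+(1-\sigma)\la f_i\ra,S\}\circ\Phi^\sigma\,d\sigma .
\]
At each step, shrink every width by $1/(2n)$ of its initial value. By Cauchy's estimates the flow moves the angles by $\lesssim n|f_i|/\rho$ and the actions by $\lesssim n|f_i|$, which is less than this loss. Moreover $|f_{i+1}|\lesssim n^2\rho|f_i|\lesssim Y^{1/4}|f_i|$. After $n$ steps we have $\Psi$ and $R=f_n$, and $|\Lambda K-h-\la f\ra|\lesssim Y^{1/4}|\Lambda|$. Since $|a|\lesssim Y^2$ for $|b|<r_0$, Taylor's formula gives
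\begin{equation}\label{near}
\big|K-h(0,a)/\Lambda-\big(\tfrac13z^3-(b+B_0)z+G_0\big)\big|\lesssim Y^{1/4}.
\end{equation}

Let $\mathcal A$ be the Banach algebra of bounded holomorphic functions on $|z|<2$. The map $(w,B,G)\mapsto\frac13w^3-Bw+G$ from $\mathcal A\times\C^2$ to $\mathcal A$ has derivative $(\dot w,\dot B,\dot G)\mapsto z^2\dot w-z\dot B+\dot G$ at $(z,0,0)$. This is an isomorphism. So the map has a holomorphic Lipschitz inverse on a ball around $z^3/3$, and we choose $r_0$ so that its radius is at least $4r_0$. The inverse preserves reality and sends $\frac13z^3-(b+B_0)z+G_0$ to $(z,b+B_0,G_0)$. Now apply it to $K-h(0,a)/\Lambda$, and use \eqref{near} and Cauchy's estimates.
\end{proof}

For the rest of this section the data of Lemma~\ref{l.cubic} depend on $\vs\to0$. We assume that
\begin{equation}\label{stand}
Y\text{ is firm and }\exp(-Y^{-1/8})\text{ is negligible.}
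\end{equation}
Thus $d$ is firm, $K$ is moderate and $R$ is negligible. Define $m$ and $M$ by \eqref{mM}.

\begin{defi}
A value $b_*$ with $|b_*|\le r_0/2$ is a \emph{firm reconnection} if there are $x_\pm\in\T$, $e_*\in\R$ and a firm $\beta>0$ such that, at $b=b_*$ and for all $x$,
\begin{enumerate}
\item[(R1)] $B(x)\ge\beta$;
\item[(R2)] $m(x_+)=M(x_-)=e_*$, $\ m(x)\le e_*-\beta\|x-x_+\|^2$, $\ M(x)\ge e_*+\beta\|x-x_-\|^2$;
\item[(R3)] $|\partial_bm(x_+)-\partial_bM(x_-)|\ge\beta$.
\end{enumerate}
\end{defi}

\begin{prop}\label{p.core}
Suppose that there is a firm reconnection. Then for small $\vs$ the Hamiltonian $h+f$ has a shearless torus that is a $3d$-meander over $(x,t)$, with strips $\|x-x_\pm\|<3d$. It has a parametrization within $2d$ of an embedding
\begin{equation}\label{model}
(u,t)\mapsto(x(u),t,y(u),a_0),\qquad |x(u)-u|\le1,\quad |y(u)|,|a_0|\le Y,
\end{equation}
where $x(u+1)=x(u)+1$.
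\end{prop}

The proof occupies Stages 2--4. Dividing the Hamiltonian by $\Lambda$ only rescales time, so we work with $K+R/\Lambda$.

\subsection*{Stage 2: The channel and its twist}
For $a$ near the reconnection value, (R2) shows that $m$ has a non-degenerate maximum near $x_+$ and $M$ has a non-degenerate minimum near $x_-$. They give two saddles of $K(\cdot,\cdot,a)$, whose critical values $E_\pm(a)$ are moderate functions.

The derivative $K_a=(1+o(1))h_a(0)/\Lambda$ is firm and has constant sign. The numbers $E_\pm'$ are its values at the saddles, and $E_+'-E_-'$ is firm by (R3). Hence
\[
X_+=E_+(a)-E,\qquad X_-=E-E_-(a)
\]
are moderate coordinates on a neighbourhood, of firm radius, of the reconnection point in the $(E,a)$-plane.

Let $X_\pm$ be small and positive, and put $e=E-h(0,a)/\Lambda$. Consider the level $\mathcal C=\{K=E,\ |z|\le1\}$ for this $a$. It contains all real roots of the cubic, since $r_0$ is small. The sets $I_+=\{m>e\}$ and $I_-=\{M<e\}$ are short intervals near $x_+$ and $x_-$. Only the lowest root exists over $I_+$, only the highest over $I_-$, and all three exist outside their closures.

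Start over $I_+$. Follow the lowest root forward to $I_-$, the middle root back to $I_+$, and the highest root forward to $I_++1$. Then follow the middle root back to $I_-$ and the lowest root forward to $I_++1$. This traces all of $\mathcal C$. So $\mathcal C$ is one closed curve, and $\mathcal C\times\T$ has the form \eqref{model}.

Orient $\mathcal C$ by the flow, let $d\tau=dx/K_y$ be the time form, and put
\[
A(E,a)=\oint_{\mathcal C}y\,dx,\qquad T=A_E=\oint_{\mathcal C}d\tau,\qquad \Theta=-A_a=\oint_{\mathcal C}K_a\,d\tau .
\]

\begin{lem}\label{l.twist}
For every large $L$ there is a point $(E,a)$ with $\vs^{2L}\le X_\pm\le\vs^{L/2}$ at which $\Theta_a=0$, while $\Theta_{aa}$ and $\Theta_E$ are firm.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{log}
\Theta=-\alpha_+\log X_+-\alpha_-\log X_-+\Theta_0 ,
\end{equation}
where $\alpha_\pm$ and $\Theta_0$ are moderate functions at the reconnection point, and $\alpha_\pm$ are firm with the sign of $K_a$.

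Near the saddle over $x_+$, write $m=\max m-\zeta_1^2$ and put $\zeta_2=(w-\sqrt B)\big((w+2\sqrt B)/3\big)^{1/2}$. By (R1) and (R2), $U=\zeta_1+\zeta_2$ and $V=\zeta_1-\zeta_2$ are moderate coordinates. In them $K=E_+-UV$, so the level is $UV=X_+$. Write $K_a\,dx\wedge dy=W\,dU\wedge dV$. The series $W=\sum W_{ij}(a)U^iV^j$ converges with moderate sum for $|U|,|V|\le2\sigma$, where $\sigma$ is firm, and $W_{00}$ is firm.

Two arcs of $\mathcal C$ lie in the square $|U|,|V|\le\sigma$. Up to a common sign, they contribute
\[
\int_{X_+/\sigma}^{\sigma}W(\pm U,\pm X_+/U)\,\frac{dU}{U}
=\sum_iW_{ii}X_+^i\log\frac{\sigma^2}{X_+}+\sum_{i\ne j}(\pm1)^{i+j}W_{ij}\frac{X_+^j\sigma^{i-j}-X_+^i\sigma^{j-i}}{i-j}.
\]
Both series define moderate functions for $|X_+|<\sigma^2$. The other saddle is treated in the same way.

Outside the two squares, $K_y$ is firm on the level. Indeed, if $w$ is close to $\pm\sqrt B$, then $m$ or $M$ is close to $e_*$, and (R2) puts the point inside a square. So the remaining four arcs are moderate graphs over $x$, down to $X_\pm=0$, with moderate endpoints. Their contribution is moderate. This proves \eqref{log}.

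Now take $X_+=\vs^L$ and $\vs^{2L}\le X_-\le\vs^{L/2}$. With $C$ independent of $L$, differentiation gives
\begin{align*}
\Theta_a&=-\alpha_+E_+'/X_++\alpha_-E_-'/X_-+O(\vs^{-C}),\\
\Theta_E&=\alpha_+/X_+-\alpha_-/X_-+O(\vs^{-C}),\\
\Theta_{aa}&=\alpha_+(E_+'/X_+)^2+\alpha_-(E_-'/X_-)^2+O\big(\vs^{-C}(1/X_++1/X_-)\big).
\end{align*}
For large $L$, the first expression has opposite signs at the two ends of the range of $X_-$, so it has a zero. There
\[
\Theta_E=\frac{\alpha_+(E_-'-E_+')}{E_-'X_+}+O(\vs^{-C}),
\]
which is firm. The two main terms of $\Theta_{aa}$ have the same sign and dominate the error.
\end{proof}

Fix $L$ so large that $e-m$ and $M-e$ exceed $\beta d^2/2$ wherever $\|x-x_\pm\|\ge d$. Near the torus given by Lemma~\ref{l.twist}, the action-angle variables of $K$ are
\[
J_1=A(K,a),\qquad J_2=a,\qquad \theta_1=\tau/T,\qquad \theta_2=t-\int_0^\tau K_a\,d\tau+\Theta\,\theta_1 ,
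\]
where $\tau$ is the time since crossing a fixed transversal $\{x=\mathrm{const}\}$. Since $X_\pm$ are firm, the eight arcs above are moderate, and so are these integrals along them. The change of variables is symplectic, so its inverse is moderate as well.

Write $K=\tilde h(J)$. Then $\nabla\tilde h=(1,\Theta)/T$, where $T$ is moderate and firm. The derivative along $\nabla\tilde h^\perp=(-\Theta,1)/T$ is $T^{-1}\partial_a$ at fixed $E$. Also $T_a=-\Theta_E$. Hence $\gamma=\Theta_a/T^3$ for $\tilde h$, and at the chosen point
\[
\gamma=0,\qquad \nabla\gamma\cdot\nabla\tilde h^\perp=\Theta_{aa}/T^4,\qquad \det\Hess\tilde h=-\Theta_E^2/T^4 .
\]
So $\tilde h$ satisfies (a)--(d), and the quantities in (b)--(d) are firm.

\subsection*{Stage 3: An exact torus with zero twist}

\begin{lem}\label{l.kam}
Let $\tilde h$ be moderate and satisfy \textup{(a)--(d)} at $J_0$, with firm quantities in \textup{(b)--(d)}. Let $\tilde R$ be negligible on $\T^2\times\{J_0\}$, and let $\delta>0$ be firm. Then $\tilde h+\tilde R$ has a shearless torus whose $C^1$ distance to $\{J=J'\}$ is negligible, for some $J'$ with $|J'-J_0|\le\delta$.
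\end{lem}

\begin{proof}
On a disc $\Omega$ of firm radius around $\omega_0=\nabla\tilde h(J_0)$, the frequency map has a moderate inverse $J(\omega)$. We take $\Omega$ so small that $|J(\omega)-J_0|\le\delta$ and the quantities in (b)--(d) stay firm.

By (a), $(\Hess\tilde h)v=\chi\omega_0$ at $J_0$, where $\chi$ is a firm and moderate number. The derivative of $\kappa\mapsto\gamma(J(\kappa\omega_0))$ at $\kappa=1$ is therefore $\nabla\gamma\cdot v/\chi$, which is firm. So for a small firm $\delta_1$, the numbers $\gamma(J((1\pm\delta_1)\omega))$ are firm and of opposite signs for $\omega=\omega_0$. The same holds for all $\omega$ in a disc of firm radius $\delta_2$ around $\omega_0$. The vectors violating the Diophantine inequalities with constant $\alpha$ fill a fraction $O(\alpha/\delta_2)$ of this disc. Thus we can choose $\omega'$ in it, and a firm $\alpha$, so that the segment $\{\kappa\omega':|\kappa-1|\le\delta_1\}$ lies in $\Omega_\alpha$.

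Substitute $J=J(\omega)+I$. The Hamiltonian takes the form in Theorem~\ref{t.P}, with a firm $\sigma$ and $|P|\le\vs^{-C}\varrho^2+\sup|\tilde R|$. Choose a negligible $\varrho>0$ with $\varrho^2\ge\sup|\tilde R|$. Then $\epsilon$ is negligible. We obtain a continuous family of invariant tori $\cT_\kappa$ of $\tilde h+\tilde R$, with frequencies $\kappa\omega'$.

In the normal coordinates \eqref{lift} of $\cT_\kappa$, the Hamiltonian differs negligibly from $\tilde h(J(\kappa\omega')+\cdot\,)$. Its Birkhoff terms of degree two and three are computed by averaging and by solving one cohomological equation, with a firm Diophantine constant. So they differ negligibly from the Taylor terms of $\tilde h$ at $J(\kappa\omega')$. It follows that every $\cT_\kappa$ satisfies (b)--(d), and that its value of $\gamma$ has opposite signs at $\kappa=1\pm\delta_1$. This value depends only on the frequency and the mean Hessian, so it is continuous in $\kappa$. Hence it vanishes for some $\kappa$.
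\end{proof}

Apply the lemma to the Hamiltonian of Stage 2, with $\delta$ so small that $\{J=J'\}$ is still a torus $\mathcal C\times\T\times\{a_0\}$ of the kind described there. Call its image under $\Psi$ the model torus. We get a shearless torus of $h+f$ that is negligibly $C^1$-close to the model torus. Since $|\Psi-\id|\le d$, only the covering property remains to be proved.

\subsection*{Stage 4: Counting the sheets}
From now on $(x,t,y,a)$ are the averaged variables, and $(\tilde x,\tilde t)$ are the original angles. On the slice $a=a_0$ we may use $(\tilde x,\tilde t,z)$ as coordinates. The difference $x-\tilde x$ is at most $d$, and its derivatives up to order three are at most $Q^Cd$. Fix $(\tilde x,\tilde t)$ with $\|\tilde x-x_\pm\|\ge2d$, and let $F(z)=K-E$ along this fibre. By \eqref{near},
\[
F'''>1\text{ on }[-1,1],\qquad F(-1)<0<F(1).
\]

As $z$ increases, the fibre meets $w=-\sqrt B$ and later $w=\sqrt B$. At these points $F$ equals $M-e$ and $m-e$. These values are firm, the first positive and the second negative, because $\|x-x_\pm\|\ge d$. So $F$ has three zeros $z_1,z_2,z_3$ at firm distances from one another. Since $F'''>1$, divided differences give $F(z)/\prod_i(z-z_i)>1/6$. There are thus no other zeros, and each $F'(z_i)$ is firm.

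Consequently the projection of the model torus has three preimages over $(\tilde x,\tilde t)$, and at each of them its differential has a moderate inverse. Join this projection linearly to the projection of the shearless torus. The homotopy is negligible in $C^1$, so a point with $\|\tilde x-x_\pm\|\ge3d$ remains a regular value throughout. Its number of preimages therefore remains three. This proves Proposition~\ref{p.core}.\qed

\section{Constructing the first meander}\label{s.first}

We prove part (1) of Theorem~\ref{D}, with a shearless torus. All constants are independent of $p$. Use the coordinates \eqref{res} at $I_*$ with $k=j$. By \eqref{jet}, Lemma~\ref{l.cubic} applies with a constant $Q$ and
\[
\vs=\e,\qquad f=p,\qquad |\Lambda|=\e/r_0^2,\qquad \rho=Y^{1/2},\qquad B_0=0,\qquad G_0=g/\Lambda .
\]
Indeed, $\la p\ra=g+O(\e Y)$ for $|z|<2$ and $|b|<r_0$. Here $Y\asymp\e^{1/3}$ and $d\asymp\e^{3/4}$, and \eqref{stand} holds. By Proposition~\ref{p.core} it suffices to find a firm reconnection.

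The error $\nu=Y^{1/5}$ is $o(\e^{3\eta})$, because $\eta<1/45$. The oscillation $\ell$ of $G_0$ satisfies $c\e^\eta\le\ell\le2r_0^2$. Consider the range $\ell/2\le\frac43b^{3/2}\le2\ell$, in which $\nu\ll b\le r_0/2$. There $B\ge b/2$, and
\[
m=G_0-\tfrac23b^{3/2}+O(\nu),\qquad M=G_0+\tfrac23b^{3/2}+O(\nu)
\]
in $C^2(\T)$. Moreover $\partial_bm=-(1+o(1))\sqrt b$ and $\partial_bM=(1+o(1))\sqrt b$. So (R1) and (R3) hold throughout the range. The difference $\max m-\min M=\ell-\frac43b^{3/2}+O(\nu)$ changes sign, and hence vanishes at some $b_*$.

By Definition~\ref{d.p} and the boundedness of $G_0'''$, we have $G_0''\le-c\e^\eta$ on an interval of radius $c\e^\eta$ around the maximum point of $G_0$. Outside this interval, $G_0\le\max G_0-c\e^{3\eta}$. Both properties pass to $m$, since $\nu=o(\e^{3\eta})$. The same argument applies to the minimum of $M$. This gives (R2) with $\beta=c\e^{3\eta}$.\qed

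\section{Constructing the next meander}\label{s.next}

\subsection{Wedging a loop in the funnel}
At later steps nothing is known about the resonant term except that it is small. The corrections available to us may be far smaller still. The next lemma shows that they suffice.

\begin{lem}\label{l.funnel}
Fix $0<r_1<1/2$. Let $B$ and $G$ be functions of $x\in\T$ and $\lambda=(b,\mu)\in\R\times\R^5$, where $|b|,|\mu|\le r_1$. Suppose that, in $C^4$ as $\vs\to0$,
\[
B=b+\mu_1\cos2\pi x+\mu_2\sin2\pi x+o(1),\qquad G=\mu_3+\mu_4\cos2\pi x+\mu_5\sin2\pi x+o(1).
\]
Then for small $\vs$ there is $\lambda_*=(b_*,\mu_*)$ with $|\mu_*|\le\vs$ at which \textup{(R1)--(R3)} hold with $\beta=\vs^{18}$.
\end{lem}

\begin{proof}
Say that $\lambda$ \emph{fits} if $B\ge0$ on $\T$ and
\[
\Delta(x,x'):=m(x)-M(x')\le0\qquad\text{for all }x,x'.
\]
This is a closed condition. Let $\lambda_*$ maximize
\[
\psi(\lambda)=b-|\mu|^2/\vs^2
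\]
over the closure of the set of parameters that do not fit. The parameter $(-r_1/2,0)$ does not fit, so $b_*\ge-r_1/2$ and $|\mu_*|<\vs$. All parameters with $b>r_1/2$ and $|\mu|<2\vs$ fit, so $b_*\le r_1/2$. Thus $\lambda_*$ is an interior point. By maximality and closedness,
\begin{equation}\label{fit}
\text{every interior }\lambda\text{ with }\psi(\lambda)\ge\psi(\lambda_*)\text{ fits.}
\end{equation}
Let $e_b$ be the unit vector in the $b$ direction. Functions are evaluated at $\lambda_*$ unless stated otherwise.

\smallskip\noindent\emph{The loop avoids the tip.}
Let $x_0$ minimize $B$, and put $\tau=\vs^2$. Let $u$ be the unit vector in the $(\mu_4,\mu_5)$-plane that corresponds to $\pm\sin2\pi(x-x_0)$, with the sign chosen so that $\mu_*\cdot u\le0$. Then $\lambda'=\lambda_*+\tau^2u+\tau^3e_b$ fits, by \eqref{fit}.

Since $B_{xx}=o(1)$ at $\lambda_*$ and $\partial_uB=o(1)$, we have $B(x_0\pm\tau)\le B(x_0)+o(\tau^2)$ at both parameters. As both fit, both satisfy
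\[
|G(x_0+\tau)-G(x_0-\tau)|\le\tfrac43\big(B(x_0)+o(\tau^2)\big)^{3/2}.
\]
But the difference on the left changes by $\pm(4\pi+o(1))\tau^3$ between $\lambda_*$ and $\lambda'$. Therefore $B(x_0)\ge\tau^2=\vs^4$, which is (R1).

So $B>0$ near $\lambda_*$, and $\lambda_*$ is a limit of parameters with $\max\Delta>0$. Hence $m(x_+)=M(x_-)=e_*$ for some $x_\pm$, with $m\le e_*\le M$. We have $M-m\ge\frac43\vs^6$, and $m$ is uniformly Lipschitz. It follows that
\begin{equation}\label{sep}
m(x)\le e_*-\vs^6\qquad\text{whenever }\|x-x_-\|\le c\vs^6 .
\end{equation}
In particular $\|x_+-x_-\|\ge c\vs^6$.

\smallskip\noindent\emph{Interpolation.}
For any distinct $x_0,x_1,x_2\in\T$ there is $u\in\R^6$ with $|u|\le C$ such that
\begin{equation}\label{int}
\begin{gathered}
\partial_uB(x_0)=\partial_uB(x_1)=\partial_uB(x_2)=\partial_uG(x_1)=\partial_uG(x_2)=0,\\
\partial_uG(x_0)=\|x_0-x_1\|\,\|x_0-x_2\| .
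\end{gathered}
\end{equation}
To see this, lift the points to an interval of length $2/3$. A nonzero trigonometric polynomial of degree at most one has at most two zeros there, counted with multiplicity. By compactness, the map from such polynomials $P$ to the divided differences $(P[x_1],P[x_1,x_2],P[x_1,x_2,x_0])$ has a uniformly bounded inverse. Divided differences are bounded by the $C^2$ norm. So the map from $u$ to the six divided differences of $\partial_uB$ and $\partial_uG$ also has a bounded inverse, and \eqref{int} follows.

\smallskip\noindent\emph{Transversality.}
By \eqref{fit}, $\lambda_*$ maximizes $\Delta(x_+,x_-)$ subject to $\psi\ge\psi(\lambda_*)$. So $d_\lambda\Delta(x_+,x_-)=-\kappa\,d\psi$ for some $\kappa\ge0$. Use \eqref{int} with $x_0=x_+$, $x_1=x_-$ and $\|x_2-x_+\|\ge1/4$. This gives $|d_\lambda\Delta(x_+,x_-)|\ge c\vs^6$. Since $|d\psi|\le3/\vs$, we get $-\partial_b\Delta(x_+,x_-)=\kappa\ge c\vs^7$, which is (R3).

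\smallskip\noindent\emph{Quadratic contact.}
Let $x\ne x_\pm$. Take $u=(u_b,u_\mu)$ from \eqref{int} for the points $(x,x_+,x_-)$. Then
\[
\partial_u\Delta(x_+,x_-)=0,\qquad \partial_u\Delta(x,x_-)=\Pi:=\|x-x_+\|\,\|x-x_-\| .
\]
The first equality gives $\partial_u\psi=0$. So $\psi$ is constant along the path
\[
\lambda(\sigma)=\lambda_*+\sigma u+\sigma^2|u_\mu|^2\vs^{-2}e_b ,
\]
and these parameters fit. For $0\le\sigma\le\vs^5$ we have $B\ge\vs^4/2$, so the second derivative of $\Delta(x,x_-)$ along the path is $O(\vs^{-2})$. At $\sigma=\vs^5\Pi$, Taylor's formula gives
\[
0\ge m(x)-e_*+\vs^5\Pi^2-C\vs^8\Pi^2 .
\]
Together with \eqref{sep}, this yields $m(x)\le e_*-\vs^{18}\|x-x_+\|^2$. The argument for $M$ is symmetric, so (R2) holds.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{p.step}
Let $\cT\subset\T^2\times D$ be a shearless torus of $H$. It has normal coordinates $(\theta,J)$ with the following property. For every $\delta>0$ there are a primitive $k\in\Z^2$, a Hamiltonian $H'$ with $\|H'-H\|_{r,s}<\delta/|k|$, and a shearless torus $\cT'$ of $H'$ such that
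\begin{enumerate}
\item $\cT'$ lies in $\{|J|<\delta\}$ and is a $\delta$-meander over $\theta$ with the vector $k$;
\item some homeomorphism $\cT\to\cT'$ moves every point by less than $\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an integer $N\ge5C_1$ and Birkhoff coordinates in which $H=h(J)+O(|J|^{2N})$. In this proof $h$ denotes the normal form, and constants may depend on $H$ and $\cT$.

\smallskip\noindent\emph{The resonance.}
The map $J\mapsto(\gamma(J),\arg\nabla h(J))$ is a local diffeomorphism at $0$. Indeed, its second component has a nonzero differential by (d). This differential annihilates $v$ by (a), whereas $d\gamma(v)\ne0$ by (c).

By Dirichlet's theorem there are primitive $k$ with $q=|k|$ arbitrarily large and $|k\cdot\nabla h(0)|\le C/q$. For each such $k$ there is thus $J_0=O(q^{-2})$ at which (a)--(d) hold and $k\cdot\nabla h=0$. Use the coordinates \eqref{res} at $J_0$, and put
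\[
Q=q^5,\qquad Y=q^{-N},\qquad \rho=10Y,\qquad \vs=\exp(-q^3).
\]
For large $q$, \eqref{stand} holds, and $h$ satisfies the hypotheses of Lemma~\ref{l.cubic} by \eqref{jet}. On the domain of that lemma, $|H-h|\le Cq^{-4N}\le Y|\Lambda|$.

\smallskip\noindent\emph{The corrector.}
Let $u_1,\dots,u_5$ be the functions
\[
-z\cos2\pi x,\quad -z\sin2\pi x,\quad 1,\quad \cos2\pi x,\quad \sin2\pi x .
\]
Multiply them by a fixed smooth cutoff that equals $1$ near $\cT$ and is supported in the chart. Regard the products as functions of the original variables $(\ph,I)$, periodic in $I$ with a large fixed period. Their $C^n$ norms are at most $C_nq^{n+N+1}$.

Let $P_i$ be their Fourier sums of degree $q^2$. The truncation error is smaller than every power of $1/q$, in every $C^n$ norm. The $P_i$ are entire, and $\|P_i\|_{r,s}\le\exp(Cq^2)$. Both $P_i$ and $u_i$ are bounded by $q^C$ on the complex $q^{-2}$-neighbourhood of a fixed real neighbourhood of $\cT$. By Taylor's formula at real points, $P_i-u_i$ is smaller than every power of $1/q$ on the complex $q^{-3}$-neighbourhood. This set contains the domain of Lemma~\ref{l.cubic}.

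Put $H_\mu=H+\Lambda\sum\mu_iP_i$. For $|\mu|<r_0/100$, Lemma~\ref{l.cubic} applies to $f=H_\mu-h$, with
\[
B_0=\mu_1\cos2\pi x+\mu_2\sin2\pi x,\qquad G_0=\mu_3+\mu_4\cos2\pi x+\mu_5\sin2\pi x .
\]
Lemma~\ref{l.funnel} with $r_1=r_0/200$ gives $\mu_*$ such that $H'=H_{\mu_*}$ has a firm reconnection. Moreover,
\[
\|H'-H\|_{r,s}\le\exp(-q^3+Cq^2).
\]
Proposition~\ref{p.core} now gives a shearless $3d$-meander $\cT'$, with $d\le Y^{7/4}$. On it $|J|=O(q^{-2})$. This proves (1) for large $q$.

\smallskip\noindent\emph{The homeomorphism.}
Given $(\theta,0)\in\cT$, put $u=k\cdot\theta$. Send this point to the point of the torus \eqref{model} with angle $\theta+(x(u)-u)k/q^2$ and actions $(y(u),a_0)$. This translates each circle $\{k\cdot\theta=u\}$ onto the circle of \eqref{model} labelled $u$. So it is a homeomorphism, and it moves points by $O(1/q)$. Passing from \eqref{model} to $\cT'$ moves them by a further $O(qd)$. This proves (2).
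\end{proof}

\section{Constructing meanders of every order}\label{s.limit}

We prove parts (2) and (3) of Theorem~\ref{D}. Let $H_1=h+p$, and let $\cT_1$ be the shearless torus of Section~\ref{s.first}. By \eqref{model}, it has a parametrization $\Gamma_1:\T^2\to\cT_1$ whose $\ph$-component is homotopic to the identity.

Suppose that $H_n$, $\cT_n$ and $\Gamma_n$ are given. Fix the normal coordinates of Proposition~\ref{p.step} for $\cT_n$. By (d), Theorem~\ref{t.K} applies in them; let $C_n'\ge1$ be its constant for the norm $\|\cdot\|_{r,s}$. Choose $\delta_n>0$ so small that:
\begin{enumerate}
\item[(i)] $2\delta_1<\min(\e_{(1)},\e)$ if $n=1$, and $\delta_n\le\delta_{n-1}/(2|k_{n-1}|)$ if $n\ge2$;
\item[(ii)] $6C_n'\delta_n<\min(1,\e_{(n+1)})$;
\item[(iii)] every torus within $2C_n'\delta_n$ of $\cT_n$ in $C^1$ is within Hausdorff distance $1/n$ of $\cT_n$, and retains the open properties established for $\cT_n$: those of Theorem~\ref{D}(1) if $n=1$, and those of Proposition~\ref{p.step}(1) if $n\ge2$;
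\item[(iv)] $4\delta_n<|\Gamma_n(\xi)-\Gamma_n(\xi')|$ whenever $|\xi-\xi'|\ge2^{-n}$.
\end{enumerate}
Proposition~\ref{p.step} with $\delta=\delta_n$ gives $k_n$, $H_{n+1}$, $\cT_{n+1}$, and a parametrization $\Gamma_{n+1}$ with $|\Gamma_{n+1}-\Gamma_n|<\delta_n$.

\subsection{The finite orders}
By (i), the $H_n$ converge to some $\bar H=h+\bar p$, with $\|\bar H-H_n\|_{r,s}\le2\delta_n/|k_n|$. In particular $\|\bar p-p\|_{r,s}<\e_{(1)}$. Theorem~\ref{t.K} gives an invariant torus $\MT_n$ of $\bar H$. In the chart $(\theta,J)$ of $\cT_n$, its parametrization $(V,U)$ is within $2C_n'\delta_n/|k_n|$ of $(\id,0)$ in $C^1$. Define its normal coordinates by \eqref{lift}, so that
\[
\theta=V(\theta_{(n)}),\qquad J_{(n)}=DV^\top(J-U).
\]

By (iii), $\MT_1$ is as required. Also by (iii), $\MT_{n+1}$ lies in $\{|J|<\delta_n\}$ and is a $\delta_n$-meander over $\theta$. The new coordinates have the same fibres, and $\|k_n\cdot\theta-k_n\cdot\theta_{(n)}\|\le2C_n'\delta_n$. By (ii), $\MT_{n+1}$ is therefore an $\e_{(n+1)}$-meander over $\theta_{(n)}$, and $|J_{(n)}|\le6C_n'\delta_n<\e_{(n+1)}$ on it. This proves part (2).

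\subsection{The infinite order}
The $\Gamma_n$ converge uniformly to a map $\Gamma_\infty$, with $|\Gamma_\infty-\Gamma_n|\le2\delta_n$. By (iv), $\Gamma_\infty$ is injective. Its image $\MT_\infty$ is thus a topological torus. By (iii) it is the Hausdorff limit of the $\MT_n$, and hence it is invariant under $\bar H$.

Suppose that $\partial_{I_i}h(I_*)\ne0$. Then $\dot\ph_i\neq0$ on $\MT_\infty$, so $\Sigma=\MT_\infty\cap\{\ph_i=0\}$ is invariant under the return map. Lifting $\ph_i$ to $\R$ defines a cover of $\MT_\infty$. This cover is a cylinder, since the $\ph$-component of $\Gamma_\infty$ is homotopic to the identity. The flow identifies it with $\Sigma\times\R$. In particular, $\Sigma$ is compact and connected, with more than one point.

Add the two ends of the cylinder to obtain a sphere. The orbits of two distinct points of $\Sigma$, together with the ends, form a Jordan curve in this sphere. Its complement is disconnected, so these two points separate $\Sigma$. By a theorem of R.~L.~Moore \cite[\S28]{W}, a compact connected metric space with more than one point that is separated by every pair of its points is a simple closed curve. This proves part (3) and completes the proof of Theorem~\ref{D}.\qed

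\end{document}
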